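\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Dim}{\underline{dim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}

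\begin{document}
\title{On equivalences between deformed preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the deformed preprojective algebras of wild quivers without loops, over a field of characteristic zero, up to isomorphism, Morita equivalence and derived equivalence. There is no restriction on the weight. The derived category determines the underlying graph of the quiver, and it determines the weight up to scalars, graph automorphisms and the Weyl group. We also find exactly which maps between Grothendieck groups come from isomorphisms, from Morita equivalences and from derived equivalences.
\end{abstract}
\maketitle

\section{Introduction}

Crawley-Boevey and Holland \cite{CBH} attached an algebra $\Pi^\la(Q)$ to a quiver $Q$ and a weight $\la$, and showed that weights in the same Weyl group orbit give Morita equivalent algebras. The reflection functors which realize these equivalences are a basic tool in the study of quiver varieties \cite{CB01} and of the additive Deligne-Simpson problem \cite{CB03}. Crawley-Boevey and Kimura \cite{CBK} extended them to all weights, and related them to tilting ideals in 2-Calabi-Yau algebras. One would like to know whether they explain all coincidences among the algebras $\Pi^\la(Q)$. For extended Dynkin quivers this is closely related to a question of Hodges \cite{Hod93} on noncommutative Kleinian singularities, which was answered for the primitive quotients of $U(\mathfrak{sl}_2)$ in \cite{Hod92} and for generic parameters by Tikaradze \cite{Tik}. For wild quivers the algebras are not noetherian, and we know of no earlier classification, even up to isomorphism. We give one here.

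We fix some notation. Throughout, $K$ is a field of characteristic zero. Quivers are finite and connected and have no loops, and we call a quiver \emph{wild} if it is neither Dynkin nor extended Dynkin. Let $Q$ have vertex set $I$, and let $\overline Q$ be its double, with an arrow $a^*$ opposite to each arrow $a$ of $Q$. For $\la\in K^I$ put
\[
\Pi^\la(Q)=K\overline Q/(\rho_\la),\qquad
\rho_\la=\sum_{a\in Q_1}(aa^*-a^*a)-\sum_{i\in I}\la_ie_i .
\]
Up to isomorphism this is unchanged if $Q$ is reoriented or $\la$ is multiplied by a nonzero scalar \cite{CBH}. Our conventions are those of \cite{CBK}; in particular modules are left modules. We write $\sD(A)$ for the derived category of all $A$-modules. Isomorphisms and equivalences are always linear over the base field.

The lattice $\Z^I$ has coordinate vectors $\ep_i$ and a symmetric bilinear form, with $(\ep_i,\ep_i)=2$ and with $-(\ep_i,\ep_j)$ equal to the number of edges between $i$ and $j$ for $i\ne j$. If $(v,v)=2$, let $s_v(\al)=\al-(\al,v)v$. The \emph{Weyl group} $W$ is generated by the $s_i=s_{\ep_i}$, and the \emph{real roots} are the vectors $w\ep_i$. The group $W$ acts on weights so that $(w\la)\cdot(w\al)=\la\cdot\al$, where $\la\cdot\al=\sum_i\la_i\al_i$. Given a second quiver $Q'$, we use primes for the corresponding objects. An isomorphism $\sigma$ from the underlying graph of $Q$ to that of $Q'$ induces maps $\Z^I\to\Z^{I'}$ and $K^I\to K^{I'}$, also denoted $\sigma$.

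\begin{thm}\label{thm-main}
Let $Q$ and $Q'$ be wild quivers, with weights $\la$ and $\mu$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Pi^\la(Q)$ and $\Pi^\mu(Q')$ are derived equivalent.
\item[(ii)] $\Pi^\la(Q)$ and $\Pi^\mu(Q')$ are Morita equivalent.
\item[(iii)] $\mu=c\,\sigma(w\la)$ for some isomorphism $\sigma$ of the underlying graphs, some $w\in W$ and some $c\in K^\times$.
\end{enumerate}
The two algebras are isomorphic if and only if {\rm(iii)} holds with $w=1$.
\end{thm}

We deduce this from a more precise result, whose statement uses the following fact. It is proved in sections~\ref{sec-gen} and~\ref{sec-bricks}.

\begin{thm}\label{thm-K0}
If $Q$ is wild and $A=\Pi^\la(Q)$, then $K_0(A)$ is free abelian on the classes $[Ae_i]$, $i\in I$.
\end{thm}

We identify $\Z^I$ with the dual of $K_0(A)$, letting $\al$ take the value $\al_i$ on $[Ae_i]$. Let $B=\Pi^\mu(Q')$. A derived equivalence $\Phi:\sD(A)\to\sD(B)$ preserves perfect complexes, so it \emph{induces} an isomorphism $\phi:\Z^I\to\Z^{I'}$, given by
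\begin{equation}\label{eq-phi}
\phi(\al)_j=\sum_i n_{ji}\al_i,\qquad\text{where}\quad[\Phi^{-1}(Be_j)]=\sum_i n_{ji}[Ae_i].
\end{equation}

\begin{thm}\label{thm-strong}
Let $Q$ and $Q'$ be wild. Let $\phi:\Z^I\to\Z^{I'}$ be an isomorphism of groups.
\begin{enumerate}
\item[(i)] It is induced by a derived equivalence from $\Pi^\la(Q)$ to $\Pi^\mu(Q')$ if and only if $\phi=\pm\sigma w$ for some $\sigma$ and $w$ as in Theorem~\ref{thm-main}{\rm(iii)}.
\item[(ii)] It is induced by a Morita equivalence if and only if, in addition, the sign is positive and $w\al$ is positive for every positive real root $\al$ with $\la\cdot\al=0$.
\item[(iii)] It is induced by an isomorphism of algebras if and only if $\phi=\sigma$ and $\mu\in K^\times\sigma(\la)$.
\end{enumerate}
\end{thm}

If $S$ is a finite-dimensional simple $A$-module with $\Ext^1_A(S,S)=0$, then its annihilator $I_S$ is a tilting ideal, and $I_S\Lotimes_A-$ is an autoequivalence of $\sD(A)$ \cite[Proposition 1.4]{CBK}. These ideals account for the difference between parts (i) and (ii).

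\begin{cor}\label{cor-ideals}
Any derived equivalence between deformed preprojective algebras of wild quivers has the same effect on $K_0$ as a composition of functors $I_S\Lotimes_A-$, a Morita equivalence and a shift.
\end{cor}

These results are proved in section~\ref{sec-proofs}. Theorem~\ref{thm-strong} resembles the derived Torelli theorem for K3 surfaces \cite{Orl,HMS}, with $\la$ in the role of the period. However, an isometry which matches the weights need not come from an equivalence; see Example~\ref{exa-fail}. To find the further constraint we use finite-dimensional modules. In general $\Pi^\la(Q)$ has none, but it has many after reduction modulo a prime. (Reduction modulo primes is a familiar tool for such questions, notably in the work of Tikaradze.) An equivalence takes these modules to complexes, which we control by lifting them back to characteristic zero with a different, generic, weight.

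Call a complex of modules \emph{finite} if its total cohomology is finite-dimensional, and in this case set $\Dim E=\sum_n(-1)^n\Dim H^n(E)$. The following is proved in section~\ref{sec-lift}. The method goes back to Mukai's treatment of simple sheaves \cite{Muk}; deformation to a generic category is also the strategy of \cite{HMS}.

\begin{pro}\label{pro-sign}
Let $Q$ be wild and let $B$ be a deformed preprojective algebra of $Q$ over $k=\overline{\F}_p$. Let $E$ be a finite complex with $\End_{\sD(B)}(E)=k$ and $\Dim E\notin p\Z^I$. Then $\Dim E$ or $-\Dim E$ belongs to $\N^I$.
\end{pro}

It follows that a derived equivalence preserves, up to sign, the closed \emph{imaginary cone}
\[
\cZ=\{\al\in\R^I\mid w\al\ge0\text{ for all }w\in W\},
\]
where inequalities between vectors are taken coordinatewise. The last ingredient, proved in section~\ref{sec-isom}, says that this cone remembers the real roots. For hyperbolic graphs the lattice alone does so, by \cite[\S5.10]{Kac90}.

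\begin{pro}\label{pro-cone}
Let $Q$ and $Q'$ be wild. If $\phi:\Z^I\to\Z^{I'}$ is a bijective isometry with $\phi(\cZ)=\cZ'$, then $\phi=\sigma w$ for some $w\in W$ and some isomorphism $\sigma$ of the underlying graphs.
\end{pro}

In section~\ref{sec-examples} we apply Theorem~\ref{thm-main} to algebras generated by idempotents with scalar sum. We do not treat quivers with loops, for which Proposition~\ref{pro-cone} fails, or base fields of positive characteristic. Nor do we describe the autoequivalences which act trivially on $K_0$.

\section{The Grothendieck group}

From now on all quivers are wild. Having no loops, they can be oriented so as to have no oriented cycles, and we assume this has been done.

\subsection{Change of base ring}
For a commutative ring $R$ and $\la\in R^I$, define $\Pi^\la_R=R\overline Q/(\rho_\la)$. Let $\Gamma^\la_R$ be the dg algebra obtained from $R\overline Q$ by freely adjoining a loop $t_i$ of degree $-1$ at each vertex, with $dt_i=e_i\rho_\la e_i$. The following is well known over a field.

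\begin{lem}\label{lem-flat}
The algebra $\Pi^\la_R$ is a free $R$-module, the map $\Gamma^\la_R\to\Pi^\la_R$ is a quasi-isomorphism, and $\Pi^\la_R$ is perfect as a module over $\Pi^\la_R\otimes_R(\Pi^\la_R)^{op}$.
\end{lem}

\begin{proof}
Over any field, $\Pi^0$ is Koszul of global dimension two; see \cite{EE} and \cite[Theorem 2.7]{CBK}. The cobar construction of its Koszul dual coalgebra is $\Gamma^0$, which therefore has cohomology only in degree zero.

Give the arrows length one and the $t_i$ length two. The part of $\Gamma^0_\Z$ of a given length is a finite complex of finitely generated free abelian groups, and over each field its cohomology is concentrated in degree zero. It is therefore a split resolution of a free abelian group. Now the associated graded complex of $\Gamma^\la_R$ for the length filtration is $\Gamma^0_\Z\otimes R$. Thus $\Gamma^\la_R$ has cohomology only in degree zero, and the associated graded module of $\Pi^\la_R$ is the free module $\Pi^0_\Z\otimes R$.

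The last assertion follows from the standard bimodule resolution of the dg path algebra $\Gamma^\la_R$, which has one generator for each vertex and each arrow.
\end{proof}

\subsection{Generators}\label{sec-gen}
Grade $\Pi=\Pi^0(Q)$ by putting the arrows of $Q$ in degree zero and their opposites in degree one. Then $\Pi$ is the tensor algebra, over the finite-dimensional algebra $H=KQ$, of a bimodule $\theta$ for which $\theta\otimes_H-$ is the inverse Auslander-Reiten translate $\tau^-$ \cite{Rin}. Moreover $\Tor_1^H(\theta,X)=0$ for any finite-dimensional module $X$ with no nonzero injective summand. The next lemma is known \cite{Min}, but the proof is short.

\begin{lem}\label{lem-coh}
Every finitely generated graded submodule $N$ of a finitely generated graded projective $\Pi$-module $F$ is finitely presented.
\end{lem}

\begin{proof}
Suppose that $F$ and $N$ are generated in degrees at most $n$, and let $M=F/N$. For $m\ge n$ we have $F_{m+1}=\theta\otimes_HF_m$ and $M_{m+1}=\theta\otimes_HM_m$. The map $\theta\otimes_HN_m\to N_{m+1}$ is onto, and its kernel is a quotient of $\Tor_1^H(\theta,M_m)$. Since $M_m=(\tau^-)^{m-n}M_n$, and $\tau^-$ kills injectives, $M_m$ has no nonzero injective summand for large $m$. For such $m$ it follows that $N_{\ge m}\cong\Pi\otimes_HN_m$. This module and the finite-dimensional module $N/N_{\ge m}$ are finitely presented, hence so is $N$.
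\end{proof}

\begin{pro}\label{pro-gen}
If $A=\Pi^\la(Q)$, then the classes $[Ae_i]$ generate $K_0(A)$.
\end{pro}

\begin{proof}
Let $\tilde A=\Pi^{z\la}_{K[z]}$, graded as above with $z$ in degree one. The central element $z$ is regular by Lemma~\ref{lem-flat}, and $\tilde A/(z)=\Pi$. Also $\tilde A[z^{-1}]\cong A[z,z^{-1}]$, so graded $\tilde A[z^{-1}]$-modules are the same as $A$-modules.

Let $\mathcal P$ be the category of perfect complexes of graded $\tilde A$-modules. Let $\mathcal N$ be the thick subcategory generated by the degree shifts of the modules $\Pi e_i$, which are the cones of $z$ on the indecomposable projectives. By the localization theorem \cite{Nee}, the category of perfect complexes over $A$ is the idempotent completion of $\mathcal P/\mathcal N$. Hence there is an exact sequence \cite{Sch}
\[
K_0(\mathcal P)\to K_0(A)\to K_{-1}(\mathcal N).
\]
The first group is generated by the degree shifts of the $\tilde Ae_i$. By \cite[Theorem 1.1]{AGH}, a small stable $\infty$-category with a bounded $t$-structure has $K_{-1}=0$. So it suffices to find such a $t$-structure on $\mathcal N$.

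Let $\mathcal A$ consist of the coherent graded $\tilde A$-modules which are killed by a power of $z$. (Coherent means that the module is finitely generated and all its finitely generated graded submodules are finitely presented.) This class is closed under kernels, cokernels and extensions, and it contains the $\Pi e_i$ by Lemma~\ref{lem-coh}. Thus the objects of $\mathcal N$ have bounded cohomology lying in $\mathcal A$.

Conversely, if $M\in\mathcal A$, then the quotients $z^nM/z^{n+1}M$ are finitely presented graded $\Pi$-modules. By Lemma~\ref{lem-coh}, and since $\Pi$ has global dimension two, they have finite resolutions by finitely generated graded projective $\Pi$-modules. Thus $M\in\mathcal N$. So $\mathcal N$ consists of all complexes with bounded cohomology in $\mathcal A$, and the standard $t$-structure restricts to a bounded $t$-structure on it.
\end{proof}

\section{Reduction modulo $p$}

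\subsection{Modules in positive characteristic}\label{sec-bricks}
Over any field $k$, the algebra $\Pi^\la_k$ is 2-Calabi-Yau \cite[Theorem 1.1]{CBK}. Hence finite complexes $M,N$ are perfect, and $\Hom(M,N[n])$ is dual to $\Hom(N,M[2-n])$ \cite[Proposition 4.1]{CBK}. We also have
\begin{equation}\label{eq-euler}
\la\cdot\Dim M=0,\qquad \sum_n(-1)^n\dim_k\Hom(M,N[n])=(\Dim M,\Dim N).
\end{equation}
It is enough to check these for modules. The first is obtained by taking the trace of $\rho_\la$, and the second follows from \cite[Proposition 2.6]{CBK}.

Let $R$ be a finitely generated subring of $K$. By a \emph{reduction} of $R$ we mean a ring homomorphism $R\to\F_p$ for some prime $p$. It is important that the target is the prime field.

\begin{lem}\label{lem-points}
Any nonzero $f\in R$ has nonzero image under some reduction.
\end{lem}

\begin{proof}
By the Nullstellensatz there is a homomorphism from $R[f^{-1}]$ to a number field. Its image is integral away from finitely many primes, and a number field has infinitely many primes of degree one.
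\end{proof}

Suppose that $\la\in R^I$. Given a reduction, we write $\bar\la\in\F_p^I$ for the image of $\la$, and set
\[
k=\overline{\F}_p,\qquad L=\{\al\in\Z^I\mid\bar\la\cdot\al=0\}.
\]
Thus $L$ has index $1$ or $p$ in $\Z^I$. We define an open convex cone
\[
\cC=\{\al\in\R^I\mid\al_i>0\text{ and }(\al,\ep_i)<0\text{ for all }i\}.
\]
It is nonempty because $Q$ is wild \cite[Theorem 4.3]{Kac90}. Since $L$ has finite index, it is generated as a group by $L\cap\cC$.

\begin{lem}\label{lem-brick}
For each $\al\in L\cap\cC$ there is a $\Pi^{\bar\la}_k$-module $M_\al$ of dimension vector $\al$ with $\End(M_\al)=k$.
\end{lem}

\begin{proof}
If $\al$ is in the fundamental region and $(\al,\ep_i)<0$ for some $i$, then over any algebraically closed field a general representation $x$ of $Q$ of dimension vector $\al$ has only scalar endomorphisms \cite[\S1.10, Lemma 1]{Kac83}. Consider the linear map sending a representation $y$ of the opposite quiver to
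\[
\sum_{a\in Q_1}(x_ay_{a^*}-y_{a^*}x_a)\in\prod_i\End(k^{\al_i}).
\]
Its image is the orthogonal complement of $\End(x)$ for the trace pairing, as in \cite[section 3]{CB01}. The image therefore contains $\bar\la$, since $\bar\la\cdot\al=0$. Thus $x$ extends to a $\Pi^{\bar\la}_k$-module, and this has only scalar endomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-K0}]
By Proposition~\ref{pro-gen} it remains to prove linear independence. Since $K_0$ commutes with filtered unions of rings, a relation $\sum_in_i[Ae_i]=0$ already holds over $\Pi^\la_R$ for some finitely generated subring $R$ of $K$. Choose a reduction and apply $\dim_k\Hom(-,M_\al)$. This gives $\sum_in_i\al_i=0$ for all $\al\in L\cap\cC$, so all $n_i$ vanish.
\end{proof}

\subsection{Reduction of equivalences}
In this subsection $A=\Pi^\la(Q)$ and $B=\Pi^\mu(Q')$, and $\Phi:\sD(A)\to\sD(B)$ is a derived equivalence inducing $\phi$. A subscript indicates a change of base ring. The next result is an instance of the finiteness properties of dg algebras of finite type, compare \cite{TV}.

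\begin{pro}\label{pro-spread}
There is a finitely generated subring $R$ of $K$, containing all $\la_i$ and $\mu_j$, with the following property. For each reduction of $R$ there is a derived equivalence $\Phi_k:\sD(A_k)\to\sD(B_k)$ which preserves finite complexes and satisfies $\Dim\Phi_k(M)=\phi(\Dim M)$.
\end{pro}

\begin{proof}
Represent $\Phi(Ae_i)$ by a bounded complex $T_i$ of finitely generated projective $B$-modules, and let $T=\bigoplus_iT_i$. The dg algebra $\mathcal E=\End^\bullet_B(T)^{op}$ has cohomology $A$, concentrated in degree zero. Define a map $\Gamma^\la_K\to\mathcal E$ as follows. Send $e_i$ to the projection onto $T_i$, send each arrow to a chain map between the appropriate summands which represents it, and send $t_i$ to a null-homotopy of the image of $e_i\rho_\la e_i$. This map is a quasi-isomorphism. By Lemma~\ref{lem-flat} we may therefore regard $T$ as an object of the derived category of $B$-$A$-bimodules. It is a two-sided tilting complex, so that $\Psi=T\Lotimes_A-$ is an equivalence \cite{Ric,Kel}, and $\Psi$ also induces $\phi$.

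The same construction, applied to $\Psi^{-1}$, gives an $A$-$B$-bimodule complex $T'$. The cohomology of $T\Lotimes_AT'=\Psi(T')$ is the bimodule $B$, in degree zero. Hence $T'$ is the inverse of $T$, and there are isomorphisms
\begin{equation}\label{eq-inverse}
B\to T\Lotimes_AT',\qquad A\to T'\Lotimes_BT
\end{equation}
in the derived categories of bimodules.

The constructions of $T$ and $T'$ involve finitely many matrices, subject to finitely many equations. So for a suitable $R$ they are obtained by base change from bimodule complexes $T_R$ and $T'_R$, each perfect as a complex of left modules. Now $A_R$ and $B_R$ are perfect bimodules by Lemma~\ref{lem-flat}, so morphisms out of them commute with filtered colimits. After enlarging $R$ we may therefore suppose that the maps \eqref{eq-inverse} are defined over $R$.

Their cones are perfect as complexes of left modules, and become contractible over $K$. A contracting homotopy involves only finitely many coefficients, so after enlarging $R$ again the maps are isomorphisms over $R$. Finally we may suppose that the equalities $[T'e_j]=\sum_in_{ji}[Ae_i]$ of \eqref{eq-phi} hold in $K_0(A_R)$.

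Given a reduction, $T_k$ and $T'_k$ are mutually inverse, so $\Phi_k=T_k\Lotimes_{A_k}-$ is an equivalence. For any complex $M$ we have
\[
e_j\Phi_k(M)\cong\RHom_{A_k}(T'_ke_j,M).
\]
If $M$ is finite, then the right hand side has finite-dimensional cohomology, and its Euler characteristic is $\sum_in_{ji}(\Dim M)_i$.
\end{proof}

\begin{pro}\label{pro-period}
The map $\phi$ is an isometry, and there is $c\in K^\times$ with $\mu\cdot\phi(\al)=c\,\la\cdot\al$ for all $\al\in\Z^I$.
\end{pro}

\begin{proof}
Take $R$ as in Proposition~\ref{pro-spread} and any reduction. Apply \eqref{eq-euler} to the modules $M_\al$ and their images under $\Phi_k$. We obtain
\[
(\phi\al,\phi\beta)=(\al,\beta),\qquad\bar\mu\cdot\phi(\al)=0
\]
for all $\al,\beta\in L\cap\cC$, and hence for all $\al,\beta\in L$. As $L$ has finite index, $\phi$ is an isometry.

Define $\nu\in R^I$ by $\nu\cdot\al=\mu\cdot\phi(\al)$. The linear form $\bar\nu$ on $\F_p^I$ vanishes on the kernel of $\bar\la$, so it is a multiple of $\bar\la$. This holds for every reduction. By Lemma~\ref{lem-points}, we have $\la_i\nu_j=\la_j\nu_i$ for all $i,j$, and $\nu=0$ if $\la=0$. The same argument for $\Phi^{-1}$ shows that $\la=0$ if $\nu=0$. The assertion follows.
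\end{proof}

\subsection{Lifting complexes to characteristic zero}\label{sec-lift}

\begin{proof}[Proof of Proposition~\ref{pro-sign}]
Write $B=\Pi^{\bar\mu}_k$ with $\bar\mu\in k^I$, and let $\beta=\Dim E$. Choose a vertex $j$ such that $p$ does not divide $\beta_j$. We represent $E$ by a bounded complex of finitely generated projective $B$-modules. By the 2-Calabi-Yau property, $\Ext^2_B(E,E)$ is one-dimensional. Let $\cO$ be the ring of Witt vectors of $k$, and let $k[\eta]$ be the ring of dual numbers.

We use two standard facts. First, let $R'\to R$ be a surjection of artinian local rings with residue field $k$, whose kernel $J$ is killed by the maximal ideal. Fix a weight over $R'$ lifting $\bar\mu$. The corresponding algebras over $R'$ and $R$ are flat by Lemma~\ref{lem-flat}. Suppose that $E$ has been lifted to a complex of finitely generated projective modules over the second algebra. Lift its terms and its differential to the first. The square of the lifted differential gives a class in $\Ext^2_B(E,E)\otimes_kJ$. This class is independent of the choices, is compatible with maps between such surjections, and vanishes if and only if the complex lifts.

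Second, let $F$ be a bounded complex of complete flat modules over $\cO$ or $k[\eta]$, and suppose that $F\otimes k$ has finite-dimensional cohomology. Then $F$ is homotopy equivalent to a bounded complex of finitely generated free modules, with the same Euler characteristic as $F\otimes k$. To see this, write $F\otimes k$ as the direct sum of its cohomology and a contractible complex, and lift the contractible summand.

\emph{Step 1.} Let $o_1\in\Ext^2_B(E,E)$ be the obstruction to lifting $E$ to $k[\eta]$ with weight $\bar\mu+\eta\ep_j$. We claim that $o_1\ne0$. If $E'$ were a lift, each $e_iE'$ would be a perfect complex over $k[\eta]$ with Euler characteristic $\beta_i$. The endomorphisms $aa^*$ and $a^*a$ of $E'$ have the same trace, so the defining relation would give $(\bar\mu+\eta\ep_j)\cdot\beta=0$ in $k[\eta]$. This contradicts the choice of $j$.

\emph{Step 2.} Since $\cO$ is uncountable, we can choose lifts $\mu_i\in\cO$ of $\bar\mu_i$, for $i\ne j$, which are linearly independent over $\Q$. We construct compatible lifts $m_n\in\cO/p^n$ of $\bar\mu_j$ and compatible lifts $E_n$ of $E$ to $\cO/p^n$, for the weight with coordinates $\mu_i$ $(i\ne j)$ and $m_n$.

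Suppose that $m_n$ and $E_n$ are given. For a lift $m\in\cO/p^{n+1}$ of $m_n$, let $o(m)\otimes p^n$ be the obstruction to lifting $E_n$. Consider the ring
\[
R'=\cO[\eta]/(p^{n+1},p\eta,\eta^2),
\]
and the weight over it with $j$th coordinate $m+\eta$. The kernel of $R'\to\cO/p^n$ has $k$-basis $p^n,\eta$. Using the maps which kill $\eta$ and $p$ respectively, we see that the obstruction to lifting $E_n$ to $R'$ is $o(m)\otimes p^n+o_1\otimes\eta$. Using the map $\eta\mapsto cp^n$, we deduce that
\[
o(m+cp^n)=o(m)+c\,o_1\qquad(c\in k).
\]
By Step 1, $o_1$ spans $\Ext^2_B(E,E)$, so this vanishes for some $c$. We obtain $m_{n+1}$ and $E_{n+1}$.

\emph{Step 3.} Let $\mu_j=\lim m_n$ and $\hat E=\varprojlim E_n$. Then $\hat E$ is a bounded complex of $\Pi^\mu_\cO$-modules, complete and flat over $\cO$, whose reduction is $E$. By the second fact above, $\hat E[p^{-1}]$ is a finite complex over the field $\cO[p^{-1}]$ with dimension vector $\beta\neq0$. In particular it has a nonzero cohomology module. By \eqref{eq-euler}, the dimension vector of this module, and also $\beta$, belong to the group
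\[
\{\gamma\in\Z^I\mid\mu\cdot\gamma=0\}.
\]
By the choice of the $\mu_i$, this group contains no nonzero vector with $\gamma_j=0$, so it has rank at most one. Thus $\beta$ is proportional to a nonzero element of $\N^I$.
\end{proof}

\section{The imaginary cone}

\subsection{Preliminaries}
The set $\cZ$ is a closed convex cone, stable under $W$ and contained in the positive orthant. Note that
\[
\overline\cC=\{\al\ge0\mid(\al,\ep_i)\le0\text{ for all }i\}.
\]
The following is standard, compare \cite[\S5.8]{Kac90}.

\begin{lem}\label{lem-cone}
The cone $\cZ$ contains $\cC$. Every element of $\cZ\cap\Z^I$ is $W$-conjugate to an element of $\overline\cC$, and $\cZ$ is the closure of $\bigcup_{w\in W}w\cC$.
\end{lem}

\begin{proof}
If $\al\in\cC$, then $w\al\ge\al$ for all $w\in W$ by \cite[Proposition 3.12]{Kac90}, so $\al\in\cZ$. If $\al\in\cZ\cap\Z^I$, then an element of its orbit with least coordinate sum lies in $\overline\cC$. Finally, $\cZ$ is convex with nonempty interior, so its rational points are dense in it.
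\end{proof}

\subsection{Isometries}\label{sec-isom}

\begin{lem}\label{lem-root}
If $v\in\Z^I$ satisfies $(v,v)=2$ and $s_v(\cZ)=\cZ$, then $v$ is a real root.
\end{lem}

\begin{proof}
We may replace $v$ by any vector $\pm wv$ with $w\in W$, and so assume that $\sum_i|v_i|$ is least among these. Since $\sum_jv_j(v,\ep_j)=2$, some term of this sum is positive. After a change of sign we have $v_j>0$ and $c=(v,\ep_j)>0$. The $j$th coordinate of $s_jv$ is $v_j-c$, so minimality gives
\begin{equation}\label{eq-c}
c\ge2v_j\ge2.
\end{equation}
Put $\gamma=\ep_j-v$, so that $(\gamma,\gamma)=4-2c$. We suppose that $\gamma\ne0$, and derive a contradiction.

We first show that $\gamma\in\pm\cZ$. Suppose that $c>2$. The plane $P$ spanned by $\ep_j$ and $v$ is nondegenerate and indefinite. The map $g=s_vs_j$ is trivial on $P^\perp$, and on $P$ it has eigenvalues $r$ and $r^{-1}$ with $r>1$, with isotropic eigenvectors. As $\cZ$ has nonempty interior, there is $\al\in\cZ$ for which $u=\lim r^{-n}g^n\al$ is nonzero. Then $u$ and $u'=s_ju$ are isotropic vectors in $\cZ\cap P$, and $(u,u')=-(u,\ep_j)^2<0$. They form a basis of $P$, say $\gamma=xu+yu'$. Since $(\gamma,\gamma)<0$ we have $xy>0$, so $\gamma\in\pm\cZ$.

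Suppose instead that $c=2$. Then $(\gamma,\gamma)=(\gamma,\ep_j)=0$, and the group generated by $s_j$ and $s_v$ contains the reflection in $\ep_j+n\gamma$ for each $n\in\Z$. Hence
\begin{equation}\label{eq-refl}
\al-\bigl((\al,\ep_j)+n(\al,\gamma)\bigr)(\ep_j+n\gamma)\in\cZ\qquad(\al\in\cZ,\ n\in\Z).
\end{equation}
Choose $\al\in\cZ$ with $(\al,\ep_j)\ne0$. Divide \eqref{eq-refl} by $n^2$ if $(\al,\gamma)\ne0$, and by $n$ otherwise, and let $n\to\infty$. We find that $\cZ$ contains a nonzero multiple of $\gamma$, as required.

Next we show that $v_j=1$ and $c=2$. If $\gamma\in\cZ$, then $\gamma_j=1-v_j\ge0$, so $v_j=1$. Also $(v,\gamma)=c-2$, so $s_v\gamma\in\cZ$ has $j$th coordinate $2-c$, and hence $c=2$. If $-\gamma\in\cZ$, then $s_j(-\gamma)\in\cZ$ has $j$th coordinate $v_j+1-c$. This is nonnegative, so \eqref{eq-c} again gives $v_j=1$ and $c=2$.

Thus $\gamma_j=0$, and \eqref{eq-refl} holds. It still holds with $-\gamma$ in place of $\gamma$, so we may assume that $\gamma\in\cZ$. Since $\gamma\ge0$ and $(\gamma,\ep_j)=0$, the vertex $j$ is not adjacent to the support of $\gamma$. As $Q$ is connected, some vertex $l$ outside the support is adjacent to it. Then $l\ne j$ and $(\gamma,\ep_l)<0$. The vector $\al=s_l\gamma\in\cZ$ satisfies
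\[
\al_j=0,\qquad(\al,\gamma)=-(\gamma,\ep_l)^2\ne0.
\]
For this $\al$, the vector \eqref{eq-refl} has $j$th coordinate $-(\al,\ep_j)-n(\al,\gamma)$, which is negative for suitable $n$. This is the desired contradiction, so $v=\ep_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-cone}]
The reflection in a real root belongs to the Weyl group, so it preserves the imaginary cone. By Lemma~\ref{lem-root}, applied to both quivers, $\phi$ therefore induces a bijection between their real roots.

Choose $\al'\in\cC'\cap\Z^{I'}$ and let $\al=\phi^{-1}(\al')\in\cZ$. By Lemma~\ref{lem-cone}, after composing $\phi$ with an element of $W$ we may assume that $\al\in\overline\cC$. A real root of $Q'$ has negative inner product with $\al'$ if it is positive, and positive inner product otherwise. In particular $\al$ is orthogonal to no real root, so $(\al,\ep_i)<0$ for all $i$. The signs of the real roots of $Q$ are thus detected by $\al$ in the same way.

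It follows that $\phi$ matches the positive real roots of the two quivers, and hence the positive orthants which they span. So $\phi$ takes coordinate vectors to coordinate vectors. Being an isometry, it is given by an isomorphism of graphs.
\end{proof}

\section{The classification}

\subsection{Reflection functors and positivity}

\begin{lem}\label{lem-refl}
For each vertex $i$ there is a derived equivalence from $\Pi^\la(Q)$ to $\Pi^{s_i\la}(Q)$ which induces $s_i$. If $\la_i\ne0$, it can be taken to be a Morita equivalence.
\end{lem}

\begin{proof}
Let $A=\Pi^\la(Q)$, and let $N=\bigoplus_aAe_{t(a)}$, where $a$ runs through the arrows of $\overline Q$ with head $i$ and $t(a)$ is the tail. By \eqref{eq-phi}, we need an equivalence whose inverse sends the $j$th standard projective to $Ae_j$ for $j\ne i$, and sends the $i$th to an object of class $[N]-[Ae_i]$.

If $\la_i\ne0$, take the reflection functor of \cite{CBH}; see \cite[Theorem 1.2]{CBK}. It leaves $e_jM$ unchanged for $j\ne i$, and replaces $e_iM=\Hom(Ae_i,M)$ by the cokernel of a natural split monomorphism $\Hom(Ae_i,M)\to\Hom(N,M)$. The required property follows.

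If $\la_i=0$, then $s_i\la=\la$. Let $S_i$ be the simple module of dimension vector $\ep_i$ and let $I_i$ be its annihilator. Take $\RHom_A(I_i,-)$, which is an equivalence with inverse $I_i\Lotimes_A-$ by \cite[Proposition 1.4]{CBK}. We have $I_ie_j=Ae_j$ for $j\ne i$. The projective resolution of $S_i$ given by \cite[Theorem 2.7]{CBK} yields an exact sequence $0\to Ae_i\to N\to I_ie_i\to0$.
\end{proof}

\begin{pro}\label{pro-positive}
If $\phi$ is induced by a derived equivalence from $\Pi^\la(Q)$ to $\Pi^\mu(Q')$, then $\phi(\cZ)=\pm\cZ'$.
\end{pro}

\begin{proof}
Choose $R$ as in Proposition~\ref{pro-spread}, and a reduction of $R$. Let $\al\in L\cap\cC$ with $\al\notin p\Z^I$. The finite complex $\Phi_k(M_\al)$ has endomorphism ring $k$ and dimension vector $\phi(\al)\notin p\Z^{I'}$. By Proposition~\ref{pro-sign}, either $\phi(\al)\ge0$ or $\phi(\al)\le0$.

A wild quiver has at least two vertices, so there is $\al_0\in L\setminus p\Z^I$. The vectors $\al_0+pn\gamma$, with $\gamma\in\cC\cap\Z^I$ and $n$ large, show that the rays through the vectors $\al$ just considered are dense in $\cC$. Thus $\phi(\cC)$ lies in the union of the closed positive and negative orthants. It is connected and does not contain zero, so it lies in one of them.

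For $w\in W$ and $w'\in W'$, Lemma~\ref{lem-refl} shows that $w'\phi w$ is induced by a derived equivalence from $\Pi^{w^{-1}\la}(Q)$ to $\Pi^{w'\mu}(Q')$. So there is a sign $\kappa(w',w)$ such that
\[
\kappa(w',w)\,w'\phi w(\al)\ge0\qquad(\al\in\overline\cC).
\]
We show that this sign is constant. The open set $w'\phi w(\cC)$ contains a vector with no zero coordinate, and a simple reflection changes only one coordinate. Hence $\kappa(s_jw',w)=\kappa(w',w)$. If $\al\in\cC$, then $\al+s_i\al$ is a nonzero element of $\overline\cC$ which is fixed by $s_i$. Evaluating on it gives $\kappa(w',ws_i)=\kappa(w',w)$.

Thus $\kappa\phi(w\cC)\subseteq\cZ'$ for a fixed sign $\kappa$ and all $w\in W$. By Lemma~\ref{lem-cone}, $\kappa\phi(\cZ)\subseteq\cZ'$. The inverse equivalence gives the reverse inclusion, with the same sign because $\cZ\cap(-\cZ)=0$.
\end{proof}

\subsection{Proofs of the main results}\label{sec-proofs}
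We need one more observation. Let $w=s_{i_r}\cdots s_{i_1}$ be a reduced expression. The positive real roots which $w$ makes negative are
\[
\beta_t=s_{i_1}\cdots s_{i_{t-1}}\ep_{i_t}\qquad(1\le t\le r),
\]
and $\la\cdot\beta_t$ is the $i_t$th coordinate of $s_{i_{t-1}}\cdots s_{i_1}\la$. By Lemma~\ref{lem-refl}, there are two possibilities.
\begin{enumerate}
\item[(a)] All $\la\cdot\beta_t$ are nonzero. Then $w$ is induced by a Morita equivalence from $\Pi^\la(Q)$ to $\Pi^{w\la}(Q)$.
\item[(b)] There is a least $t$ with $\la\cdot\beta_t=0$. Then $s_{i_{t-1}}\cdots s_{i_1}$ is induced by a Morita equivalence, and under it $S_{i_t}$ corresponds to a simple $\Pi^\la(Q)$-module $S$ of dimension vector $\beta_t$ with no self-extensions. The ideal $I_{i_t}$ corresponds to $I_S$, so $I_S\Lotimes-$ induces $s_{\beta_t}$. Moreover $s_{\beta_t}$ fixes $\la$, and $ws_{\beta_t}$ is shorter than $w$.
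\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm-strong}]
(i) Suppose that $\phi$ is induced by a derived equivalence. By Propositions~\ref{pro-period} and~\ref{pro-positive}, one of $\pm\phi$ is an isometry taking $\cZ$ to $\cZ'$. Thus $\phi=\pm\sigma w$ by Proposition~\ref{pro-cone}. The second assertion of Proposition~\ref{pro-period} now says that $\mu\in K^\times\sigma(w\la)$.

Conversely, $w$ is induced by a composition of the equivalences in Lemma~\ref{lem-refl}. The map $\sigma$ is induced by an isomorphism $\Pi^{w\la}(Q)\cong\Pi^{c\sigma(w\la)}(Q')$, obtained by relabelling and rescaling the arrows. The shift induces $-1$.

(ii) The conditions are sufficient by (a). Suppose that $\phi=\pm\sigma w$ is induced by a Morita equivalence $\Phi$. Then $P_j=\Phi^{-1}(Be_j)$ is a finitely generated projective module, and
\[
\phi(\Dim M)_j=\dim\Hom(P_j,M)\ge0
\]
for every finite-dimensional module $M$. For a large enough subring $R$, the module $P_j$ and the formula for its class are defined over $R$, so this also holds after reduction. Taking $M=M_\al$, and using that $w\al\ge0$ for $\al\in\cC$, we see that the sign is positive. Taking $M=S$ shows that case (b) cannot occur.

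(iii) An isomorphism preserves the class of the free module of rank one. So the induced map $\phi=\sigma w$ preserves the sum of the coordinates. Then $w\ep_i$ is positive for all $i$, and hence $w=1$. The converse was noted in (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Clearly (ii) implies (i), and (i) implies (iii) by Theorem~\ref{thm-strong}(i). Given (iii), choose $w$ of least length with the given value of $w\la$. Then case (b) cannot occur, so (ii) holds by (a). The last assertion follows from Theorem~\ref{thm-strong}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-ideals}]
After a shift, the equivalence induces $\sigma w$. In case (a) this is induced by a Morita equivalence. In case (b), compose with the inverse of $I_S\Lotimes_A-$ and use induction on the length of $w$.
\end{proof}

\subsection{Examples}\label{sec-examples}
The first example shows that the lattice and the weight do not suffice to determine the derived category.

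\begin{exa}\label{exa-fail}
Suppose that $Q$ has a full extended Dynkin subquiver, with minimal positive imaginary root $\delta$, and a vertex $b$ which is neither in it nor adjacent to it. Then $v=\delta+\ep_b$ has $(v,v)=2$. It is not a root, since its support is disconnected, so $s_v(\cZ)\ne\cZ$ by Lemma~\ref{lem-root}. Also $s_v(\cZ)\ne-\cZ$, since $s_v$ does not change the coordinates outside the support of $v$. Thus $s_v$ is not of the form $\pm\sigma w$.

Let $K=\mathbb C$, let the $\la_i$ be algebraically independent over $\Q$, and define $\mu$ by $\mu\cdot\al=\la\cdot s_v(\al)$. Then $s_v$ is an isometry matching $\la$ with $\mu$, but $\Pi^\la(Q)$ and $\Pi^\mu(Q)$ are not derived equivalent. Otherwise, by Theorem~\ref{thm-main}, $\la$ would be an eigenvector of the transpose of an invertible integer matrix $s_v\sigma w$. By algebraic independence this matrix would be scalar, hence equal to $\pm1$, a contradiction.
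\end{exa}

For $n\ge5$ and $\gamma\in K$, let $P_{n,\gamma}$ be the algebra with generators $p_1,\dots,p_n$ and relations $p_i^2=p_i$ and $\sum_ip_i=\gamma$. The two transformations of $\gamma$ below are familiar from the study of sums of projections \cite{KRS}.

\begin{cor}
Let $n,n'\ge5$ and $\gamma\notin\Q$. Then $P_{n,\gamma}$ and $P_{n',\gamma'}$ are derived equivalent, or equivalently Morita equivalent, if and only if $n=n'$ and $\gamma'$ is in the orbit of $\gamma$ under the group generated by $x\mapsto n-x$ and $x\mapsto x/(x-1)$.
\end{cor}

\begin{proof}
Let $Q$ have arrows $a_i:i\to0$ for $1\le i\le n$, and let $\la=(\gamma,-1,\dots,-1)$. The relations of $\Pi^\la(Q)$ are $a_i^*a_i=e_i$ and $\sum_ia_ia_i^*=\gamma e_0$. So it is Morita equivalent to $P_{n,\gamma}$, with $p_i=a_ia_i^*$. The elements $s=s_1\cdots s_n$ and $s_0$ act on such weights, up to scalars, by the two given transformations. This proves sufficiency.

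Conversely, suppose the algebras are derived equivalent. By Theorem~\ref{thm-main}, $n=n'$, and $w\la$ is proportional to $(\gamma',-1,\dots,-1)$ for some $w\in W$. Since $1$ and $\gamma$ are linearly independent over $\Q$, the element $w$ preserves the plane of rational weights which are symmetric in $1,\dots,n$. This plane contains $(1,\dots,1)$, whose stabilizer in $W$ is trivial. Therefore $w$ commutes with all permutations of $1,\dots,n$.

If $w\ne1$, then $ws_i$ is shorter than $w$ for some $i$. If $i\ne0$, then the same holds for all $i\ne0$, and so $ws$ is shorter than $w$. By induction on the length, $w$ belongs to the group generated by $s_0$ and $s$.
\end{proof}

\end{document}
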